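\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Homology classes without Floer simple knots in strong L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every first homology class of a lens space contains a Floer simple knot. We show that this does not extend to strong L-spaces, or even to double branched covers of alternating links. There are hyperbolic counterexamples, and Seifert fibered ones in which the proportion of classes containing a Floer simple knot is arbitrarily small. The obstruction is a family of identities among the correction terms, which are forced by twisted cohomology.
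\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot $K$ in a rational homology sphere $Y$ satisfies $\dim\HFK(Y,K)\geq|H_1(Y)|$. It is called Floer simple if equality holds, and in that case $Y$ is an L-space. Matthew Hedden \cite{He} and Jacob Rasmussen \cite{Ra} studied these knots in connection with the Berge conjecture, and observed that every homology class of a lens space contains one. Yi Ni and Zhongtao Wu \cite{NW} proved that a Floer simple knot minimizes the rational genus in its homology class, which solved the minimal genus problem for lens spaces. Jacob Rasmussen and Sarah Dean Rasmussen \cite{RR} showed that the exteriors of Floer simple knots are exactly the manifolds with torus boundary that have more than one L-space filling.

One would therefore like to know how far the existence statement extends. The knots of Hedden and Rasmussen come from Heegaard diagrams with exactly $|H_1(Y)|$ generators. Manifolds with such a diagram are called strong L-spaces, and Joshua Greene \cite{Gr1} showed that they include the double branched covers of all non-split alternating links. Greene and Adam Levine \cite{GL} studied the existence of Floer simple knots in strong L-spaces that have a strong diagram of genus two, with Dehn surgery and minimal genus problems in view. To our knowledge, it has remained open whether every homology class of a strong L-space contains a Floer simple knot.

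We answer this question in the negative. For $n\geq 2$, let $Y_n$ be the double branched cover of the alternating pretzel link $P(n,n,n,n)$, so that $|H_1(Y_n)|=4n^3$. We exhibit a class of order two in which every knot has $\dim\HFK\geq(1+\frac{1}{1250})|H_1(Y_n)|$. We show that at most $36n^2$ classes of $Y_n$ contain a Floer simple knot. We also give a condition on the fundamental group of an arbitrary L-space which forces some class to contain no Floer simple knot. This condition holds for infinitely many hyperbolic double branched covers of alternating links. We do not decide whether the genus bound of \cite{NW} is sharp in these classes.

The argument joins two known principles. The first, due to Ni and Wu, is that the Alexander gradings of a Floer simple knot are determined by the correction terms of $Y$. The second is classical: twisted homology forces an Alexander polynomial to vanish to high order. To first order, their combination reflects the relation between correction terms and Reidemeister torsion found by Raif Rustamov \cite{Ru}. Our obstruction is the second order term.

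Section \ref{sec:setting} fixes the notation and recalls what we need about alternating links. In Section \ref{sec:properties} we derive the identities that a Floer simple knot imposes on the correction terms. Section \ref{sec:main} shows that they fail in $Y_n$. Section \ref{sec:applications} contains the condition on the fundamental group, together with the Seifert fibered and hyperbolic examples.

\section{Setting}\label{sec:setting}

Throughout, $Y$ is an oriented rational homology sphere and $H=H_1(Y;\Z)$. We identify the set of $Spin^c$ structures with $H$ by choosing an origin, and we write $d(s)$ for the correction term of $s\in H$. Floer homology is taken with rational coefficients. Its dimension over any other field is at least as large, so our non-existence results hold over every field and over $\Z$.

A character is a homomorphism $\chi\colon H\to\C^*$. We put $b(\chi)=\dim H^1(Y;\C_\chi)$. Complex conjugation shows that $b(\chi)=b(\chi^{-1})$. A $\chi$-cocycle is a function $c\colon\pi_1(Y)\to\C$ such that sending $g$ to the affine map $\zeta\mapsto\chi(g)\zeta+c(g)$ defines a homomorphism. If $\chi$ is non-trivial, the coboundaries form a line, so the cocycles form a space of dimension $b(\chi)+1$. We call $\chi$ \emph{acyclic} if it is non-trivial and $b(\chi)=0$. We will use the following standard fact:
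\begin{equation}\label{eq:central}
\text{if $h\in\pi_1(Y)$ is central and $\chi(h)\neq1$, then $\chi$ is acyclic.}
\end{equation}
Indeed, $c(gh)=c(hg)$ gives $(1-\chi(h))c(g)=(1-\chi(g))c(h)$, so every cocycle is a coboundary.

Let $K\subset Y$ be an oriented knot in the class $\xi\in H$, and let $(\Sigma,\alpha,\beta,w,z)$ be a doubly pointed Heegaard diagram for it. A generator $\x$ has two $Spin^c$ structures $\s_w(\x)$ and $\s_z(\x)$, one for each basepoint. We name the basepoints so that $\s_z(\x)=\s_w(\x)+\xi$; see \cite[Lemma 2.19]{OS1}. The generator also has two absolute gradings $\gr_w(\x),\gr_z(\x)\in\Q$, and we put
\[
\delta(\x)=\gr_z(\x)-\gr_w(\x).
\]
Let $\sgn(\x)=\pm1$ be the local intersection number of the two tori at $\x$. By \cite[Proposition 5.1]{OS2}, we may choose orientations so that for every $s\in H$ the signs of the generators with $\s_w(\x)=s$ add up to $1$. These generators span a summand of the knot Floer complex, whose homology we denote by $\HFK(K,s)$. Its dimension is odd. Hence $K$ is Floer simple if and only if every $\HFK(K,s)$ is one-dimensional.

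We will study the quantities
\[
N_j(s)=\sum_{\s_w(\x)=s}\sgn(\x)\,\delta(\x)^j,
\qquad
E_\chi(t)=\sum_{\x}\sgn(\x)\,\chi(\s_w(\x))\,e^{t\delta(\x)}.
\]
The $j$th derivative of $E_\chi$ at $t=0$ is $\sum_{s\in H}\chi(s)N_j(s)$.

Next we describe the manifolds. Let $G$ be a connected plane graph without loops or bridges, with a positive integer $n_e$, called the length, attached to each edge $e$. Subdivide each $e$ into $n_e$ edges. The result is the black graph of a reduced alternating diagram. Let $Y(G)$ be the double branched cover of this link. It is a strong L-space \cite{Gr1}.

Let $f_0$ be the unbounded face of $G$. For a face $f$, consider the loop which passes through the projection plane in $f$ and returns through $f_0$. It misses the black surface, so it lifts to a loop $y_f$ in a chosen one of the two copies of the complement of that surface in $Y(G)$. The Goeritz presentation of $\pi_1(Y(G))$ (see \cite[Section 3]{Gr1}) has generators $y_f$, the relation $y_{f_0}=1$, and for each face $f$ the relation $\prod_e(y_f^{-1}y_{f(e)})^{n_e}=1$. The product runs in order around $f$, and $f(e)$ is the face across $e$. The face relations say exactly that we may introduce elements $x_v$, one for each vertex, with $x_{v_0}=1$ for a chosen vertex $v_0$ and
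\begin{equation}\label{eq:presentation}
x_v^{-1}x_{v'}=(y_f^{-1}y_{f'})^{n_e}
\end{equation}
whenever $e$ runs from $v$ to $v'$ with $f$ on its left and $f'$ on its right. So the relations \eqref{eq:presentation}, together with $x_{v_0}=y_{f_0}=1$, also present $\pi_1(Y(G))$.

Let $\Lambda=H_1(G;\Z)$, with the form $|c|^2=\sum_e n_ec_e^2$. The double cover of $B^4$ branched over the pushed-in black surface, suitably oriented, has intersection form $-\Lambda$ \cite{GoLi}. This identifies $H$ with $\Lambda^*/\Lambda$. That double cover is made of two copies of $B^4$, and $y_f$ bounds a disk in one of them. Hence, up to an overall sign, $y_f$ corresponds to the functional which sends a cycle to its winding number about $f$. Ozsv\'ath and Szab\'o \cite[Theorem 3.4]{OS3} proved that $d(s)$ is the maximum of $(\rk\Lambda-|\kappa|^2)/4$ over the characteristic covectors $\kappa$ that represent $s$; see also \cite{Gr2}. If $\Lambda$ is even, we take $\kappa=0$ as the origin, and their formula becomes
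\begin{equation}\label{eq:d}
d(s)=\tfrac14\rk\Lambda-\min\{|x|^2 : x\in\Lambda^*\text{ represents }s\}.
\end{equation}

\section{Properties of $\delta$, $N_j$ and $E_\chi$}\label{sec:properties}

Let $M$ be the exterior of $K$, and let $m$ be a meridian. Let $\varphi\colon H_1(M;\Z)\to\Q$ be the homomorphism with $\varphi(m)=1$. Given generators $\x$ and $\y$, join $\x$ to $\y$ along the $\alpha$ curves and return along the $\beta$ curves. This gives a class $\epsilon(\x,\y)\in H_1(M;\Z)$, whose image in $H$ is $\pm(\s_w(\x)-\s_w(\y))$ by \cite[Lemma 2.19]{OS1}. In this section, every sign written $\pm$ depends only on conventions, and not on the generators.

We begin with two facts which are contained in the work of Ni and Wu \cite{NW}. We include their short proofs.

\begin{thm}\label{thm:linear}
For all generators $\x$ and $\y$, we have $\delta(\x)-\delta(\y)=\pm2\varphi(\epsilon(\x,\y))$.
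\end{thm}

\begin{proof}
Since $H$ is finite, there is a domain $D$ with rational coefficients that joins $\x$ to $\y$. Let $\mu(D)=e(D)+n_{\x}(D)+n_{\y}(D)$ be Lipshitz's expression for the Maslov index \cite{Li}, the sum of the Euler measure and the two point measures. Lee and Lipshitz \cite{LL} proved that
\[
\gr_w(\x)-\gr_w(\y)=\mu(D)-2n_w(D),
\]
and the same holds with $z$ in place of $w$. As $\mu(D)$ does not involve the basepoint, we get $\delta(\x)-\delta(\y)=2(n_w(D)-n_z(D))$.

Removing small disks about $w$ and $z$ from $D$ leaves a rational $2$-chain in $M$. The two new boundary circles are oppositely oriented meridians, and the $\alpha$ and $\beta$ curves bound disks in $M$. Therefore $\epsilon(\x,\y)=\pm(n_w(D)-n_z(D))\,m$ in $H_1(M;\Q)$.
\end{proof}

\begin{thm}\label{thm:rankone}
If $Y$ is an L-space and $\dim\HFK(K,s)=1$, then $N_j(s)=(d(s+\xi)-d(s))^j$ for all $j\geq0$.
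\end{thm}

\begin{proof}
The differential counts disks that miss both basepoints. It lowers both gradings by one, so it preserves $\delta$, and it reverses the sign. Hence $N_j(s)$ can be computed in homology. The homology has a single generator, which has sign $+1$ and some bidegree $(\gr_w,\gr_z)=(a,a')$. Thus $N_j(s)=(a'-a)^j$.

Allowing disks to cross $z$ gives a spectral sequence from $\HFK(K,s)$ to $\HF(Y,s)$ which respects $\gr_w$. The latter group is supported in degree $d(s)$, so $a=d(s)$. Allowing disks to cross $w$ instead gives $a'=d(s+\xi)$.
\end{proof}

The next result applies to every knot. It rests on the expression of the Euler characteristic as a determinant of Fox derivatives, as in \cite{FJR}.

\begin{thm}\label{thm:order}
Let $\chi$ be a non-trivial character. Then $E_\chi(t)$ vanishes at $t=0$ to order at least $b(\chi)+1$. If $\chi$ is acyclic and $\chi(\xi)\neq1$, then the order is exactly one.
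\end{thm}

\begin{proof}
Let $g$ be the genus of $\Sigma$. The part of $M$ that lies in the $\alpha$ handlebody is a handlebody of genus $g+1$. Its fundamental group is free on $m$ and on loops $a_1,\ldots,a_g$ dual to the $\alpha$ disks. The curves $\beta_1,\ldots,\beta_g$ are the relators of a presentation of $\pi_1(M)$, and setting $m=1$ gives a presentation of $\pi_1(Y)$.

Define a character of $H_1(M)$ by $\chi_t=\chi\cdot e^{t\varphi}$. Let $A(t)$ be the $g\times g$ matrix whose $i$th column $A_i(t)$ has the entries $\chi_t(\partial\beta_j/\partial a_i)$. Let $B(t)$ be the column with the entries $\chi_t(\partial\beta_j/\partial m)$.

The occurrences of $a_i^{\pm1}$ in the word $\beta_j$ correspond to the points $p\in\alpha_i\cap\beta_j$. Each contributes a term $\sgn(p)\chi_t(\gamma_p)$ to $A(t)$, where $\gamma_p\in H_1(M)$ is the class of the corresponding initial subword. Writing $\gamma_{\x}=\sum_{p\in\x}\gamma_p$, we obtain
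\[
\det A(t)=\pm\sum_{\x}\sgn(\x)\,\chi_t(\gamma_{\x}).
\]
The difference $\gamma_{\x}-\gamma_{\y}$ is read off along $\beta$ arcs between the coordinates of $\y$ and those of $\x$, so it equals $\pm\epsilon(\x,\y)$. By Theorem \ref{thm:linear}, $\det A(t)$ is therefore $E_{\chi^{\pm1}}(\pm t/2)$ times a nowhere vanishing function. The hypotheses are unchanged when $\chi$ is inverted, so it suffices to prove both claims for $\det A(t)$.

The matrix $A(0)$ is the Fox matrix of our presentation of $\pi_1(Y)$. Its kernel is the space of $\chi$-cocycles, which has dimension $b(\chi)+1$. After a constant change of basis, $b(\chi)+1$ columns of $A(t)$ are divisible by $t$. This proves the first claim.

Now suppose that $\chi$ is acyclic and $\chi(\xi)\neq1$. A tubular neighborhood of $K$ and its boundary have no $\chi$-twisted cohomology, so $H^1(M;\C_\chi)=H^1(Y;\C_\chi)=0$. Hence the $g\times(g+1)$ matrix $(A(0)\mid B(0))$ has a one-dimensional kernel, and its rank is $g$. The fundamental identity of Fox calculus gives
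\[
\sum_{i=1}^g(\chi_t(a_i)-1)A_i(t)+(e^t-1)B(t)=0.
\]
Renumber so that $\chi(a_1)\neq1$. At $t=0$, the identity shows that $A_1(0)$ lies in the span of $A_2(0),\ldots,A_g(0)$. So $B(0),A_2(0),\ldots,A_g(0)$ are linearly independent. For $t$ near $0$, the identity gives
\[
\det A(t)=-\frac{e^t-1}{\chi_t(a_1)-1}\,\det\bigl(B(t),A_2(t),\ldots,A_g(t)\bigr),
\]
which has a simple zero at $t=0$.
\end{proof}

Combining the last two theorems gives the obstruction. Its conclusion involves only $Y$ and $\xi$.

\begin{thm}\label{thm:moments}
Suppose that the class $\xi$ contains a Floer simple knot, and let $\chi$ be a non-trivial character. Then
\[
\sum_{s\in H}\chi(s)\,\bigl(d(s+\xi)-d(s)\bigr)^j=0\qquad\text{for }0\leq j\leq b(\chi).
\]
If $\chi$ is acyclic and $\chi(\xi)\neq1$, then the sum with $j=1$ is non-zero.
\end{thm}

\begin{proof}
By Theorem \ref{thm:rankone}, the sum is the $j$th derivative of $E_\chi$ at $0$. Apply Theorem \ref{thm:order}.
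\end{proof}

\section{Knots in the manifolds $Y_n$}\label{sec:main}

Fix $n\geq2$. Let $G$ consist of two vertices joined by four edges, each of length $n$ and all oriented in the same direction. Then $Y(G)=Y_n$. Write $g_i$ for the element $y_f^{-1}y_{f'}$ of the $i$th edge. The presentation \eqref{eq:presentation} becomes
\begin{equation}\label{eq:seifert}
\pi_1(Y_n)=\langle g_1,g_2,g_3,g_4,h \mid g_1^n=g_2^n=g_3^n=g_4^n=h,\ g_1g_2g_3g_4=1\rangle.
\end{equation}
The element $h$ is central. It is the regular fiber of a Seifert fibration.

The lattice $\Lambda$ consists of the vectors $c\in\Z^4$ with $\sum c_i=0$, with the even form $n\sum c_i^2$. Its dual is $\Z^4/\Z(1,1,1,1)$, with the form $Q/n$, where
\[
Q(x)=\langle x,x\rangle,\qquad \langle x,x'\rangle=\sum_i x_ix_i'-\frac14\Bigl(\sum_i x_i\Bigr)\Bigl(\sum_i x_i'\Bigr).
\]
Thus $H$ is the quotient of $\Z^4$ by $(1,1,1,1)$ and the vectors $n(e_i-e_j)$. Up to an overall sign, $g_i$ has the class $e_i$. We write $h$ also for the class of $ne_i$, which has order $4$. The quotient $H/\langle h\rangle$ is $(\Z/n)^4$ modulo the diagonal, and $|H|=4n^3$.

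For $s\in H$, let $\rho(s)$ be the minimum of $Q$ over the representatives of $s$. By \eqref{eq:d}, we have $d=\frac34-\rho/n$. Define the \emph{range} of $x\in\Z^4$ to be $\max_i x_i-\min_i x_i$. If $a$ is the average of the largest and the smallest entry of $x$, and $\sum c_i=0$, then
\[
Q(x+nc)-Q(x)=n\sum_i\bigl(2(x_i-a)c_i+nc_i^2\bigr).
\]
So $\rho(x)=Q(x)$ whenever $x$ has range at most $n$. If the range is less than $n$, then $x$ is the only minimizer in its class, up to multiples of $(1,1,1,1)$.

Suppose that $x$ has range at most $n$, and let $z_1\leq z_2\leq z_3\leq z_4$ be its entries in increasing order. For $0\leq t\leq3$, adding $n$ to the $t$ smallest entries gives a representative of $x+th$ whose range is again at most $n$. Therefore
\begin{equation}\label{eq:rho}
\rho(x+th)=Q(x)+2n\Bigl(\sum_{i\leq t}z_i-\frac t4\sum_{i=1}^4z_i\Bigr)+\frac{n^2t(4-t)}{4}.
\end{equation}

For $\xi\in H$ and $x\in\Z^4$, put
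\[
F_\xi(x)=\sum_{t=0}^3\bigl(\rho(x+th+\xi)-\rho(x+th)\bigr)^2.
\]
For $I\subseteq\{1,2,3,4\}$, put $e_I=\sum_{i\in I}e_i$. Given a knot $K$, call $x\in\Z^4$ \emph{heavy} if $\dim\HFK(K,x+th)\geq3$ for some $t$. This property depends only on the image of $x$ in $H/\langle h\rangle$. A Floer simple knot has no heavy points. The next theorem locates heavy points by a finite difference.

\begin{thm}\label{thm:box}
Let $K\subset Y_n$ be a knot in the class $\xi$, and let $a\in\Z^4$ and $k\in\Z$. If
\[
\sum_I(-1)^{|I|}F_\xi(a+ke_I)\neq0,
\]
then one of the sixteen points $a+ke_I$ is heavy.
\end{thm}

\begin{proof}
Let $\chi$ be a character with $\chi(h)=1$ and $\chi(g_i)\neq1$ for all $i$. For any $c_i\in\C$, the affine map $\zeta\mapsto\chi(g_i)\zeta+c_i$ is a rotation of order dividing $n$. The last relation in \eqref{eq:seifert} imposes one linear condition on $c_1,\ldots,c_4$. So the space of cocycles has dimension at least $3$, and $b(\chi)\geq2$. By Theorem \ref{thm:order}, $\sum_s\chi(s)N_2(s)=0$.

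Regard $\widetilde N(x)=\sum_{t=0}^3N_2(x+th)$ as a function on $(\Z/n)^4$. It is invariant under the diagonal, so its Fourier expansion involves only characters of $H/\langle h\rangle$. By the previous paragraph, each character that occurs is trivial on some $e_i$. Hence $\widetilde N$ is a sum of functions, each of which is independent of one of the four coordinates. It follows that
\[
\sum_I(-1)^{|I|}\widetilde N(a+ke_I)=0.
\]
If $x$ is not heavy, then $n^2\widetilde N(x)=F_\xi(x)$ by Theorem \ref{thm:rankone}. The claim follows.
\end{proof}

\begin{thm}\label{thm:ordertwo}
Let $k=\lfloor(n+2)/4\rfloor$. Every knot $K\subset Y_n$ in the class $2h$ satisfies
\[
\dim\HFK(Y_n,K)\ \geq\ 4n^3+\frac{2k^4}{n}\ \geq\ \Bigl(1+\frac1{1250}\Bigr)|H|.
\]
In particular, this class of order two contains no Floer simple knot.
\end{thm}

\begin{proof}
Let $x$ have range at most $n$, and put $u=z_3-z_1$ and $v=z_4-z_2$. By \eqref{eq:rho},
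\[
\rho(x+2h)-\rho(x)=n(n-u-v),\qquad \rho(x+3h)-\rho(x+h)=n(u-v).
\]
Since $4h=0$, the square of each of these differences occurs twice in $F_{2h}(x)$. Thus
\begin{equation}\label{eq:F}
F_{2h}(x)=2n^2\bigl(n^2-2n(u+v)+2u^2+2v^2\bigr).
\end{equation}

Choose $a\in\Z^4$ with $0\leq a_1,a_2\leq k-1$ and $2k-1\leq a_3,a_4\leq3k-2$. Each point $x=a+ke_I$ satisfies
\[
0\leq x_1,x_2\leq2k-1\leq x_3,x_4\leq4k-2\leq n.
\]
So \eqref{eq:F} applies to it. Moreover $z_1,z_2$ are the minimum and maximum of $x_1,x_2$, and $z_3,z_4$ are the minimum and maximum of $x_3,x_4$. The alternating sum over $I$ kills each term of \eqref{eq:F} that is independent of some coordinate. The remaining terms are $-8n^2(z_1z_3+z_2z_4)$.

The alternating sum of $\min(x_1,x_2)$ over $x_1\in\{a_1,a_1+k\}$ and $x_2\in\{a_2,a_2+k\}$ is $k-|a_1-a_2|$. The alternating sum of $\max(x_1,x_2)$ is the negative of this. The same holds for $x_3,x_4$. Therefore
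\[
\sum_I(-1)^{|I|}F_{2h}(a+ke_I)=-16n^2\,(k-|a_1-a_2|)\,(k-|a_3-a_4|)\neq0.
\]
By Theorem \ref{thm:box}, one of the points $a+ke_I$ is heavy.

There are $k^4$ choices of $a$. As $a$ and $I$ vary, each coordinate of $a+ke_I$ runs over $2k\leq n$ consecutive integers, and the points $a+ke_I$ are distinct in $(\Z/n)^4$. So $(\Z/n)^4$ contains at least $k^4$ heavy points, and $H/\langle h\rangle$ contains at least $k^4/n$. Each of these adds at least $2$ to the dimension of $\HFK$. Finally $k\geq\max\{1,(n-1)/4\}\geq n/5$, which gives the second inequality.
\end{proof}

The smallest case is the double branched cover of the eight-crossing link $P(2,2,2,2)$, where $|H|=32$. For large $n$, almost all classes fail to contain a Floer simple knot.

\begin{thm}\label{thm:most}
Let $\eta\in\Z^4$ have four distinct entries and range at most $n-2$. Then the class $\xi=\eta+2h$ contains no Floer simple knot. Consequently, at most $36n^2$ of the $4n^3$ classes in $H_1(Y_n)$ contain a Floer simple knot.
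\end{thm}

\begin{proof}
We apply Theorem \ref{thm:box} with $a=0$ and $k=1$. Let $r$ be the range of $\eta$, and put $\eta_2=\eta$. Obtain $\eta_1$ from $\eta$ by subtracting $n$ from the largest entry, $\eta_3$ by adding $n$ to the smallest entry, and $\eta_0$ by adding $n$ to the two smallest entries. Then $\eta_t$ represents $\xi+th$, and expanding $Q$ gives
\begin{equation}\label{eq:second}
Q(\eta_1)-2Q(\eta_2)+Q(\eta_3)=\tfrac32n^2-2nr.
\end{equation}
Because the entries of $\eta$ are distinct, each $\eta_t$ has range at most $n-1$. So $\eta_t+e_I$ has range at most $n$, and
\[
\rho(e_I+th+\xi)=Q(\eta_t)+2\langle\eta_t,e_I\rangle+Q(e_I).
\]
The sum of the $t$ smallest entries of $e_I$ is $p_t(|I|)$, where $p_t(i)=\max\{i+t-4,0\}$. By \eqref{eq:rho}, we get $\rho(e_I+th+\xi)-\rho(e_I+th)=\ell_t(I)-2n\,p_t(|I|)$, where
\[
\ell_t(I)=Q(\eta_t)-\frac{n^2t(4-t)}4+\frac{nt|I|}2+2\langle\eta_t,e_I\rangle.
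\]

We now square and take the alternating sum over $I$. The function $\ell_t^2$ is a quadratic polynomial in the four coordinates of $e_I$, so it contributes nothing. The sum of the $e_I$ with a given value of $|I|$ is a multiple of $(1,1,1,1)$, so the products $p_t(|I|)\langle\eta_t,e_I\rangle$ contribute nothing either. For the remaining terms we need the following values.
\[
\begin{array}{l|rrrr}
 & t=0 & t=1 & t=2 & t=3\\ \hline
\sum_i(-1)^i\binom4i\,p_t(i) & 0 & 1 & -2 & 1\\[2pt]
\sum_i(-1)^i\binom4i\,i\,p_t(i) & 0 & 4 & -4 & 0\\[2pt]
\sum_i(-1)^i\binom4i\,p_t(i)^2 & 0 & 1 & 0 & -1
\end{array}
\]
The last row adds up to zero, so the terms $4n^2p_t^2$ cancel. The cross terms $-4n\,p_t\ell_t$ give
\[
\sum_I(-1)^{|I|}F_\xi(e_I)=-4n\Bigl(Q(\eta_1)-2Q(\eta_2)+Q(\eta_3)+\frac{n^2}2-2n\Bigr).
\]
By \eqref{eq:second}, this equals $-8n^2(n-r-1)$, which is non-zero. So every knot in the class $\xi$ has a heavy point.

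To count these classes, normalize $\eta$ so that its smallest entry is $0$. There are $24\binom{n-2}3=4(n-2)(n-3)(n-4)$ choices. They represent distinct elements of $H$, because their ranges are less than $n$. The number of remaining classes is $36n^2-104n+96$, which is at most $36n^2$.
\end{proof}

\section{Some applications}\label{sec:applications}

The results of Section \ref{sec:main} used the values of the correction terms. If we only want to know that some class has no Floer simple knot, we can average over all classes, and these values are no longer needed.

\subsection{A condition on the fundamental group}

\begin{thm}\label{thm:criterion}
Let $Y$ be an L-space with acyclic characters $\psi$ and $\psi'$ such that $b(\psi\psi')\geq2$. Then some class in $H_1(Y)$ contains no Floer simple knot.
\end{thm}

\begin{proof}
Suppose that every class contains one. For a character $\omega$, put $\hat d(\omega)=\sum_s\omega(s)d(s)$. Choose $\xi$ with $\psi(\xi)\neq1$. The last part of Theorem \ref{thm:moments} says that $(\psi(\xi)^{-1}-1)\hat d(\psi)\neq0$. So $\hat d(\psi)\neq0$, and in the same way $\hat d(\psi')\neq0$.

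Let $\chi=\psi\psi'$. It is non-trivial, since $b(\chi)>0$. The identity of Theorem \ref{thm:moments} with $j=2$ holds for every $\xi\in H$, and it expands to
\[
\bigl(\chi(\xi)^{-1}+1\bigr)\sum_s\chi(s)d(s)^2=2\sum_s\chi(s)\,d(s)\,d(s+\xi).
\]
Multiply by $\psi(\xi)$ and sum over $\xi$. The left side gives zero, because $\psi\chi^{-1}$ and $\psi$ are non-trivial. The right side gives
\[
2\sum_{s,s'}\chi(s)\,\psi(s'-s)\,d(s)\,d(s')=2\,\hat d(\psi')\,\hat d(\psi)\neq0.
\]
This is a contradiction.
\end{proof}

\subsection{Seifert fibered spaces}

\begin{thm}\label{thm:seifert}
Let $Y$ be an L-space which is Seifert fibered over $S^2$, and suppose that the regular fiber is non-zero in $H_1(Y)$. Suppose also that the orbifold fundamental group of the base has a character which is non-trivial on the loops around at least four cone points. Then some class in $H_1(Y)$ contains no Floer simple knot.
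\end{thm}

\begin{proof}
Let $\chi$ be the pullback of that character to $Y$. To build a $\chi$-cocycle, send the fiber $h$, and each cone point loop on which $\chi$ is trivial, to the identity. Send each remaining cone point loop $g_i$ to a map $\zeta\mapsto\chi(g_i)\zeta+c_i$. As in the proof of Theorem \ref{thm:box}, the relations impose a single linear condition on the $c_i$. Hence $b(\chi)\geq2$.

Choose a character $\psi$ with $\psi(h)\neq1$, and let $\psi'=\chi\psi^{-1}$. The fiber is central, so both characters are acyclic by \eqref{eq:central}. Apply Theorem \ref{thm:criterion}.
\end{proof}

Here are two examples, in which $\omega$ is a primitive cube root of unity. The alternating Montesinos knot with tangles $\frac13,\frac13,\frac13,\frac23$ has determinant $135$. The first homology of the base orbifold has order $27$, so the fiber is non-zero, and we may use the character $(\omega,\omega,\omega^2,\omega^2)$. Thus the phenomenon occurs for double branched covers of alternating knots.

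The double branched cover of the two-component pretzel link $P(2,2,3,3)$ has first homology $\Z/60$. The first homology of the base orbifold is $\Z/6$, and we may use the character $(-1,-1,\omega,\omega^2)$. Thus the phenomenon also occurs when $H_1(Y)$ is cyclic.

\subsection{Hyperbolic strong L-spaces}

Let $O$ be the graph of the octahedron, with poles $v_0$ and $v_\infty$ and equatorial vertices $v_1,v_2,v_3,v_4$ in cyclic order. Give the eight edges at the poles the length $n$, and give the four equatorial edges the length $R$. Let $Y_{n,R}$ be the resulting manifold $Y(O)$.

\begin{thm}\label{thm:hyperbolic}
Let $n$ be a sufficiently large even integer. For all sufficiently large $R$, the strong L-space $Y_{n,R}$ is hyperbolic, and some class in $H_1(Y_{n,R})$ contains no Floer simple knot.
\end{thm}

\begin{proof}
We first check hyperbolicity. The medial graph of $O$ is the $1$-skeleton of the cuboctahedron. The branching link is obtained from it by placing a row of $n$ or $R$ crossings in a small ball about each vertex. Remove these twelve balls, and give the remaining arcs the cone angle $\pi$. The resulting orbifold is the double of the right-angled ideal cuboctahedron. Its double branched cover is therefore a finite volume hyperbolic manifold with twelve cusps, which does not depend on $n$ or $R$. The manifold $Y_{n,R}$ is a Dehn filling of it, and on each cusp different numbers of crossings give different slopes. By Thurston's hyperbolic Dehn surgery theorem \cite{Th}, $Y_{n,R}$ is hyperbolic once $n$ and $R$ are both large.

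Now fix $n$. We construct characters to which Theorem \ref{thm:criterion} applies. Orient the edges from $v_0$ to $v_j$ and from $v_j$ to $v_\infty$ for $1\leq j\leq 4$, and orient each equatorial edge towards its endpoint of even index. A character is determined by its values $\lambda_e=\exp(2\pi i\theta_e)$ on the elements $y_f^{-1}y_{f'}$. By \eqref{eq:presentation}, real numbers $\theta_e$ define a character precisely when two conditions hold modulo $1$. First, $\theta$ is a flow. Second, there is a potential $P$ on the vertices with $n_e\theta_e=P(v')-P(v)$ for each edge $e$ from $v$ to $v'$.

Let $\chi$ be given by $\theta=\frac12$ on the edges at the poles and $\theta=0$ on the equator. Since $n$ is even, we may take $P=0$. The faces of $O$ form four pairs, the two faces of a pair being adjacent across an equatorial edge. Send every $x_v$ to the identity, and send $y_f$ to $\zeta\mapsto\chi(y_f)\zeta+c_f$, where $c_f$ is constant on each pair and vanishes on the pair containing $f_0$. Then $y_f^{-1}y_{f'}$ goes to the identity for an equatorial edge, and to an involution for every other edge. So the relations \eqref{eq:presentation} hold. This gives a three-dimensional space of cocycles, and $b(\chi)\geq2$.

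Put $\tau=1/(2R+4n)$, and define $\psi_R$ by
\[
\theta_{v_0v_j}=(-1)^j\Bigl(\frac1{4n}-\tau\Bigr),\qquad
\theta_{v_jv_\infty}=(-1)^j\Bigl(\frac1{4n}+\tau\Bigr),
\]
with $\theta=\tau$ on the equator. This is a flow. Since $R\tau=\frac12-2n\tau$, the function
\[
P(v_0)=0,\qquad P(v_j)=(-1)^j\bigl(\tfrac14-n\tau\bigr),\qquad P(v_\infty)=\tfrac12
\]
is a potential for it modulo $1$. Let $\psi_R'=\chi\psi_R^{-1}$. Both $\psi_R$ and $\psi_R'$ are non-trivial, and it remains to show that they are acyclic for large $R$.

Let $\omega_R$ be either of them. An $\omega_R$-cocycle is given by its values $c_v$ on $x_v$ and $c_f$ on $y_f$, with $c_{v_0}=c_{f_0}=0$. Its values on $x_v^{-1}x_{v'}$ and on $y_f^{-1}y_{f'}$ are
\[
U_e=\frac{c_{v'}-c_v}{\omega_R(x_v)},\qquad V_e=\frac{c_{f'}-c_f}{\omega_R(y_f)}.
\]
The relation \eqref{eq:presentation} for the edge $e$ reads $U_e=(1+\lambda_e+\cdots+\lambda_e^{n_e-1})V_e$. For an equatorial edge we have $\lambda_e=\exp(\pm2\pi i\tau)\neq1$, so this equation is equivalent to
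\begin{equation}\label{eq:equator}
(\lambda_e-1)U_e=(\lambda_e^R-1)V_e.
\end{equation}
We now have a linear system of fixed size whose coefficients converge as $R\to\infty$. On the equator, $\lambda_e\to1$ and $\lambda_e^R\to-1$, so \eqref{eq:equator} becomes $V_e=0$ in the limit.

In the limit, then, the two faces of each pair have the same multiplier and the same value $c_f$. The remaining equations are the cocycle equations for the graph $O$ with its equatorial edges deleted. That graph consists of four paths of length $2n$ between the poles, so it describes $Y_{2n}$. The limiting character has $\theta=\pm\frac1{4n}$ or $\theta=\frac12\pm\frac1{4n}$ on these paths. In either case it sends the central element $h=g_j^{2n}$ to $-1$. By \eqref{eq:central}, the limiting system has a one-dimensional space of solutions.

The rank of a matrix is lower semicontinuous. So for large $R$, the space of $\omega_R$-cocycles has dimension at most one, and $b(\omega_R)=0$. Theorem \ref{thm:criterion} completes the proof.
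\end{proof}

The order of $H_1(Y_{n,R})$ is the discriminant of $\Lambda$, which tends to infinity with $R$. So these examples are infinite in number.

\end{document}
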